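\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm}

\def\Int{\operatorname{Int}}
\def\wt{\operatorname{wt}}
\def\Rr{\mathbf{R}}
\def\Zz{\mathbf{Z}}
\def\calT{\mathcal{T}}
\def\calG{\mathcal{G}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newenvironment{rem}{\bigskip\emph{Remark.}}{}

\begin{document}
\title{Laminar decompositions of open $3$-manifolds, and a manifold without a canonical one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an irreducible, one-ended open subset of $\Rr^3$ in which no system of representatives of the canonical tori, locally finite or not, is invariant up to isotopy under homeomorphisms. We also prove that every orientable open $3$-manifold has a spherical decomposition, and every irreducible one a JSJ decomposition, provided that one splits along laminations.
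\end{abstract}

\section*{Introduction}

A closed orientable $3$-manifold splits along finitely many spheres into irreducible pieces~\cite{kneser}, and these split along finitely many tori into Seifert fibered and atoroidal pieces~\cite{js,joh}. The second splitting is canonical in a strong sense: every homeomorphism is isotopic to one that preserves it.

For open manifolds, both theorems fail if `finite' is replaced by `locally finite'. Scott~\cite{scott} showed this for spheres. Maillot~\cite{ex} gave a simpler example, and constructed an irreducible manifold whose canonical tori cannot be made locally finite. He later obtained such a manifold with one end~\cite{oneended}. Locally finite splittings exist under geometric hypotheses~\cite{spherical,jsj}, and You and Zhang~\cite[Proposition~2.2]{yz} have a criterion for the spherical homology to be spanned by a locally finite system of spheres.

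These results leave open what happens when local finiteness is given up. We show that the toric splitting still cannot be made canonical, but that both existence theorems become true without any hypothesis at infinity.

Here are the details. Unless otherwise stated, $3$-manifolds are connected and orientable. We use smooth and PL structures interchangeably. A torus is \emph{incompressible} if it is $\pi_1$-injective. Two incompressible tori \emph{cross} if no isotopy makes them disjoint, and an incompressible torus is \emph{canonical} if it crosses none~\cite{ns}. A \emph{complete family} consists of exactly one torus from each isotopy class of canonical tori.

Our first example (Theorem~\ref{thm:ex}) is an irreducible, one-ended open subset $M$ of $\Rr^3$. Like the examples of~\cite{ex,oneended}, it has no locally finite complete family of disjoint tori. Its new property is that \emph{for every complete family $\calT$, some homeomorphism of $M$ is not isotopic, or even properly homotopic, to a homeomorphism preserving $\calT$.} So no splitting of $M$ whose tori form a complete family is canonical, however its surfaces are allowed to accumulate.

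We then turn to existence. The laminations we use, defined in Section~\ref{sec:stacks}, are locally finite up to parallelism. \emph{Every open $3$-manifold has a lamination by spheres and planes whose complementary regions are irreducible once the spheres are capped off} (Theorem~\ref{thm:spheres}). \emph{Every irreducible open $3$-manifold has a lamination by $\pi_1$-injective tori, annuli and planes whose tori form a complete family, and whose complementary regions are Seifert fibered or atoroidal} (Theorem~\ref{thm:jsj}). Every noncanonical incompressible torus can be isotoped into a Seifert fibered region.

The tori and the regions that are not atoroidal are unique up to a non-ambient isotopy (Proposition~\ref{prop:unique}). By the first example, the isotopy cannot be made ambient, and uncountably many leaves may be needed. A second example (Proposition~\ref{prop:ex2}) shows that planes cannot be dispensed with, and that they cannot be required to be properly embedded. We do not treat orbifolds, and we make no claim that the atoroidal regions are geometric.

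We shall use three standard consequences of Waldhausen's theorem on product regions~\cite[Proposition~5.4]{wald}. In these statements $M$ is open and irreducible, all tori are incompressible, and $F$ is a finite union of disjoint tori.
\begin{itemize}
\item[(T1)] Disjoint homotopic tori are parallel.
\item[(T2)] A torus that crosses no component of $F$ can be isotoped off $F$.
\item[(T3)] If two isotopic tori miss $F$ and are not isotopic to a component of $F$, then they are isotopic in $M\setminus F$.
\end{itemize}
Isotopies of compact surfaces are always taken ambient, with compact support.

\section{Example 1}\label{sec:ex1}

We thread knot complements on a line, in the pattern of the gaps of a Cantor set, and tie a trefoil in the line inside each bounded gap. Local knots play a related role in the theory of end sums~\cite{myers}.

Let $C\subset[0,1]$ be the middle-thirds Cantor set. A \emph{gap} is a component of $\Rr\setminus C$. Gaps are ordered from left to right, and two of them are unbounded. Let $D_\rho\subset\Rr^2$ be the open disk of radius $\rho$. We use cylindrical coordinates $(r,\theta,t)$ on $\Rr^2\times\Rr$, and call $\{r=0\}$ the \emph{axis}.

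Let $X$ be the exterior of the figure-eight knot, and set $Z=X\cup(\partial X\times[0,\infty))$. Choose a properly embedded arc in $X$ that is not homotopic into $\partial X$ relative to its endpoints. Thicken it and prolong it vertically in $\partial X\times[0,\infty)$, to get a properly embedded tube $\bar D_3\times\Rr\subset Z$. For each gap $I$, take a copy $(Z_I,X_I)$ of $(Z,X)$ and reparametrize its tube as $\bar D_3\times I$. The tube meets $X_I$ in a set $\bar D_3\times[s_I,t_I]$. Glue each $Z_I$ along $D_3\times I$ to the open set
$$R=(D_1\times\Rr)\cup\bigl(D_3\times(\Rr\setminus C)\bigr)\subset\Rr^3 .$$
The result is Hausdorff because the tubes are properly embedded, so it is an open $3$-manifold.

For each bounded gap $I$, choose a closed disk $\delta_I\subset(1,2)\times(s_I,t_I)$ in the $(r,t)$ half-plane, with an orientation-preserving parametrization. The solid tori $\delta_I\times S^1$ obtained by rotation form a locally finite family. Replace each of them by a copy $E_I$ of the trefoil exterior, always with the same gluing map, so that the circles of rotation are meridians of the trefoil and $\partial\delta_I$ is a longitude. Call the resulting manifold $M$.

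This replacement turns $\bar D_2\times[s_I,t_I]$ into another $3$-ball $B_I$, in which the axis is knotted. So it does not change the homeomorphism type of $(Z_I,X_I)$. We keep the names $Z_I$, $X_I$ and $R$ for the modified sets, and put $T_I=\partial X_I$. By van Kampen's theorem, $R$ is simply connected.

\begin{theo}\label{thm:ex}
\begin{enumerate}
\item[(i)] $M$ is irreducible, has one end, and embeds in $\Rr^3$.
\item[(ii)] Every incompressible torus in $M$ is canonical, and the $T_I$ form a complete family.
\item[(iii)] No complete family of disjoint tori is locally finite.
\item[(iv)] For every complete family $\calT$, disjoint or not, there is a homeomorphism $f$ of $M$, homotopic to the identity, such that no homeomorphism properly homotopic to $f$ preserves $\calT$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of (i)--(iii)]
(i) Choose $k>0$, $\rho<1$, and finitely many gaps, including the unbounded ones. Let $N$ be the union of the corresponding manifolds $X_I\cup(T_I\times[0,k])$ with the part of $\bar D_\rho\times\Rr$ between the two extreme ones. Every compact subset of $M$ lies in such an $N$. Now $N$ is a boundary connected sum of copies of $X$, so it is irreducible and has connected boundary. Hence $M$ is irreducible and has one end.

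View $Z_I$ as the complement in $S^3$ of the union of a knot and two small closed balls centered on it, the axis being an arc joining the two balls. By the light bulb trick, the complement of the two balls can be identified with $S^2\times I$ so that this arc is vertical. Regarding $\bar D_1$ as a disk in $S^2$, we obtain an embedding $Z_I\to S^2\times I$ which is the identity on $\bar D_1\times I$. Since $M=(D_1\times\Rr)\cup\bigcup_I Z_I$, these maps combine to embed $M$ in $S^2\times\Rr\subset\Rr^3$.

(ii) An incompressible torus lies in some $N$. It can be isotoped off the $1$-handles of $N$, and is then parallel to some $T_I$, because $X$ is atoroidal. In every sufficiently large $N$, the groups $\pi_1X_I$ and $\pi_1X_J$ of two given gaps are distinct free factors of $\pi_1N$. So the $T_I$ are incompressible and pairwise nonhomotopic in $M$. As they are disjoint, they are canonical.

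(iii) Let $p:\tilde M\to M$ be the universal cover. It is contractible, since $M$ is open and irreducible. Fix a lift $\tilde R$ of $R$, and let $\tilde E_J\subset\tilde B_J$ be the lifts of $E_J\subset B_J$ that it contains.

For a bounded gap $I$, the set $p^{-1}(T_I)$ meets $\tilde R$ in the two disks $t=s_I$ and $t=t_I$. By the choice of the arc in $X$, these lie on different components of $p^{-1}(T_I)$. The component containing the first disk is therefore a plane separating the $\tilde E_J$ with $J<I$ from those with $J>I$.

Let $\calT=\{T'_I\}$ be any complete family, with $T'_I$ isotopic to $T_I$. The support of an isotopy from $T_I$ to $T'_I$ meets only finitely many $E_J$. Lifting the isotopy, we find a component $\Pi_I$ of $p^{-1}(T'_I)$ whose two open sides $H_I^-,H_I^+$ satisfy, for all but finitely many bounded gaps $J$,
\begin{equation}\label{eq:sides}
\tilde E_J\subset H_I^-\ \text{ if } J<I,\qquad \tilde E_J\subset H_I^+\ \text{ if } J>I.
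\end{equation}

Suppose that the $T'_I$ are disjoint. If $I<I'$ are bounded gaps, then by~\eqref{eq:sides} the sets $H_I^-\cap H_{I'}^-$, $H_I^+\cap H_{I'}^-$ and $H_I^+\cap H_{I'}^+$ are nonempty. Since $\Pi_I$ and $\Pi_{I'}$ are disjoint, $H_I^-\subset H_{I'}^-$. Hence, for fixed bounded gaps $I_0<I_1$, a path from $H_{I_0}^-$ to $H_{I_1}^+$ meets every $\Pi_I$ with $I_0<I<I_1$. Its projection meets infinitely many members of $\calT$.
\end{proof}

For (iv) we need a lemma. Let $K\subset M$ consist of a segment of the axis joining the manifolds $X_I$ of the two unbounded gaps, together with an essential simple loop in each of these two manifolds, attached at the end of the segment. Lift the segment to $\tilde R$ and continue it at each end by a ray covering the loop. Since $\pi_1M$ is torsion-free, this gives a properly embedded line $\ell\subset p^{-1}(K)$. It meets each $\tilde B_J$ exactly in its axis.

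\begin{lem}\label{lem:knot}
The inclusion of $\tilde E_J$ is not homotopic in $\tilde M\setminus\ell$ to a map whose image misses $\tilde E_J$.
\end{lem}

\begin{proof}
As $\tilde M$ is contractible, $H_1(\tilde M\setminus\ell)$ is infinite cyclic, generated by a meridian $\mu$ of $\ell$. The space $\tilde B_J\setminus\ell$ is $\tilde E_J$ with a collar attached, up to a part of the boundary, and the annulus $\partial\tilde B_J\setminus\ell$ has core $\mu$. By van Kampen's theorem there is a homomorphism $\pi_1(\tilde M\setminus\ell)\to\pi_1\tilde E_J$ which is the identity on $\pi_1\tilde E_J$, and sends a loop outside $\tilde B_J$ of homology class $k[\mu]$ to $\mu^k$. It maps the fundamental group of the complement of $\ell\cup\tilde E_J$ into the abelian group $\pi_1\partial\tilde E_J$. Since $\pi_1\tilde E_J$ is not abelian, the lemma follows.
\end{proof}

\begin{proof}[Proof of (iv)]
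For $n\ge1$, choose a gap $I_n$ in the interval $W_n=(2\cdot3^{-n},3^{1-n})$. There are infinitely many gaps in $W_n$ on each side of $I_n$. So by~\eqref{eq:sides} there are gaps $J_n,J'_n\subset W_n$ with
$$\tilde E_{J_n}\subset H_{I_n}^-,\qquad \tilde E_{J'_n}\subset H_{I_n}^+ .$$

Consider the subset of the half-plane whose rotation gave the original set $R$. Its part where $r>1-1/n$ and $t\in W_n$ is connected. So this part contains a closed disk having $\delta_{J_n}$ and $\delta_{J'_n}$ in its interior and missing the other $\delta_J$. Take a homeomorphism supported in this disk which exchanges the two parametrized disks. By rotation it gives a homeomorphism $f_n$ of $M$, compactly supported in $R$, which exchanges $E_{J_n}$ and $E_{J'_n}$.

The supports of the $f_n$ are disjoint. They are locally finite, because each $Z_I$ meets at most one of them, and $D_\rho\times\Rr$ meets finitely many if $\rho<1$. So the $f_n$ combine into a homeomorphism $f$. It has a lift $\tilde f$ which preserves each component of $p^{-1}(R)$ and is the identity elsewhere. This lift commutes with the deck transformations. Since $M$ is aspherical, $f$ is homotopic to the identity.

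Suppose that $f$ is properly homotopic to a homeomorphism $h$ which permutes the members of $\calT$. The homotopy lifts to one from $\tilde f$ to a homeomorphism $\tilde h$ that also commutes with the deck transformations.

Distinct components of the preimages of the $T'_I$ have distinct stabilizers. Indeed, a conjugacy between the groups of two of these tori holds already in some $\pi_1N$; there the $\pi_1X_I$ are distinct free factors, and $\pi_1\partial X$ is its own normalizer in $\pi_1X$. Hence $\tilde h(\Pi_I)=\Pi_I$. Exactly one side of $T'_I$ in $M$ is compact, so $h$ preserves its sides, and $\tilde h(H_I^-)=H_I^-$.

Since the homotopy is proper, the track of $E_{J_n}$ misses $K$ for large $n$. Thus $\tilde E_{J'_n}=\tilde f(\tilde E_{J_n})$ is homotopic in $\tilde M\setminus\ell$ to $\tilde h(\tilde E_{J_n})$. The first set lies in $H_{I_n}^+$ and the second in $H_{I_n}^-$. This contradicts Lemma~\ref{lem:knot}.
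\end{proof}

\section{Stacks}\label{sec:stacks}

In Example 1, the tori $T_I$ accumulate on the planes $D_1\times\{c\}$, $c\in C$. We now show that accumulation can always be arranged to be this orderly.

Let $M$ be an open $3$-manifold. We call a closed set $\Lambda\subset M$ a \emph{lamination} if $M$ has an exhaustion by compact submanifolds $K_i\subset\Int K_{i+1}$ with the following property. The set $\Lambda\cap K_i$ lies in finitely many disjoint products $S\times[0,1]\subset K_i$, where $S$ is a compact connected surface and the product meets $\partial K_i$ in $\partial S\times[0,1]$. Each product meets $\Lambda$ in $S\times C$, for some compact, nowhere dense $C\subset(0,1)$. The products need only be topological, but the \emph{slices} $S\times\{c\}$, $c\in C$, must be PL. This is more restrictive than the usual definition.

The \emph{leaves} are the path components of $\Lambda$, and the \emph{regions} are the components of $M\setminus\Lambda$. A leaf is an increasing union of slices, and hence an orientable surface without boundary. A leaf contained in a compact set is a single slice, so it is compact.

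\begin{lem}\label{lem:inj}
If all leaves of a lamination are $\pi_1$-injective, then so are all regions.
\end{lem}

\begin{proof}
Let $\gamma$ be a loop in a region $U$ which bounds a singular disk in $\Int K_i$. The component of $K_i\setminus\Lambda$ containing $\gamma$ has finitely many slices as its frontier. Make the disk transverse to them, and keep its part outside the outermost curves of intersection. Each of these curves is null-homotopic in its leaf, hence in a slice of some $K_j$. Other slices do not accumulate on this one from the side where the part we kept lies. So the curve, pushed slightly to that side, is null-homotopic in $U$. Hence so is $\gamma$.
\end{proof}

Fix an exhaustion $(K_i)$, and a triangulation of $M$ in which each $K_i$ is a subcomplex. Passing from normal surfaces to laminations is a familiar device in compact manifolds (compare~\cite{ms,go,brit}). The next lemma combines Kneser's finiteness argument with a Denjoy blow-up.

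\begin{lem}\label{lem:stack}
Let $F_1,F_2,\ldots$ be a finite or infinite sequence of disjoint, closed, connected, orientable normal surfaces. They can be moved by normal isotopies, keeping the order of all their points on every edge, so that the closure of their union is a lamination in which each $F_n$ is an isolated leaf.
\end{lem}

\begin{proof}
Consider the components of all the surfaces $F_n\cap K_i$. Call two of them equivalent if they are equal or cobound a \emph{normal product}, that is, a product region in $K_i$ made of prisms between normal disks of the same type. A component lying in a normal product is a horizontal copy of its two ends. It follows that this is an equivalence relation, and that each class is linearly ordered, up to reversal. We call the classes \emph{$K_i$-stacks}.

There are finitely many $K_i$-stacks. Indeed, let $b=\dim H_1(K_i;\Zz/2)$. Then $k$ inequivalent components cut $K_i$ into at least $k-b$ parts. Each tetrahedron contains at most six cells that are not prisms, and a part made only of prisms is a twisted $I$-bundle. There are at most $b$ of the latter, so $k$ is bounded.

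For an edge $e$, let $O_e=e\cap\bigcup_nF_n$, a countable ordered set. If $e\subset K_i$, say that $x,y\in O_e$ are in the same \emph{$K_i$-trace} if $x=y$ or $[x,y]$ is a fiber of a normal product in $K_i$. The $K_i$-traces divide $O_e$ into finitely many intervals, each a copy of a stack. A \emph{cut} of $O_e$ is a partition $(A,B)$ with $A<B$, where $A$ or $B$ may be empty. Call it \emph{marked} if it lies at an end of a $K_i$-trace for some $i$. There are countably many marked cuts.

Suppose that two points of a $K_i$-trace are in the same $K_j$-trace, with $j>i$. The normal product they determine in $K_i$ is contained in the one they determine in $K_j$. So the corresponding points of any other trace of the same $K_i$-stack are also in a common $K_j$-trace. Hence the identifications between the traces of one stack preserve marked cuts.

Give a positive length to each point and each marked cut of $O_e$, with sum equal to the length of $e$. Lay out intervals of these lengths along $e$ in their order, and move each point of $O_e$ to the middle of its interval. Now the points of $O_e$ are isolated, and they do not accumulate at the ends of $e$. For a cut with $A,B$ nonempty, we have $\sup A=\inf B$ exactly when the cut is unmarked, $A$ has no maximum, and $B$ has no minimum. Therefore distinct $K_i$-traces have disjoint closures, and the identifications between the traces of one stack extend to monotone homeomorphisms between their closures.

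Let $C$ be the closure of a trace of a given stack. Each $c\in C$ determines a point in the closure of every trace of this stack. Span these points by straight normal disks: a triangle is flat, and a quadrilateral consists of two flat triangles, with a diagonal chosen once for each type in each tetrahedron. Straight disks whose vertices are distinct, and ordered like those of disjoint normal disks, are disjoint. Indeed their boundaries are disjoint, and the ends of a diagonal of one lie on the same side of the plane of each flat triangle of the other.

We obtain disjoint surfaces depending continuously on $c$. Interpolating their vertices across the gaps of $C$, and slightly beyond its ends, gives the required product $S\times[0,1]$. Finally, $C$ is nowhere dense because its isolated points are dense in it.
\end{proof}

It remains to control the topology of the new leaves. Number the edges $e_1,e_2,\ldots$, and define the \emph{weight} of a compact surface $G$ in general position by
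$$\wt(G)=\sum_k k\cdot\#(G\cap e_k).$$
Up to normal isotopy, only finitely many closed normal surfaces have weight below a given bound. We say that a sequence $(F_n)$ as above is \emph{tight} if it satisfies the following condition for every $n$.
\begin{quote}
If $D$ is an embedded disk in general position, with $\partial D\subset F_n$ and interior disjoint from $F_1\cup\dots\cup F_n$, then $\partial D$ bounds a disk in $F_n$ of weight at most $\wt(D)$.
\end{quote}
Lemma~\ref{lem:stack} moves each finite subfamily by a normal isotopy, so it preserves tightness.

\begin{prop}\label{prop:limit}
Let $(F_n)$ be a tight sequence of pairwise nonparallel spheres or incompressible tori, and let $\Lambda$ be the lamination of Lemma~\ref{lem:stack}. Then all leaves are $\pi_1$-injective. Those other than the $F_n$ are planes or open annuli, and they are planes if all the $F_n$ are spheres.
\end{prop}

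\begin{proof}
We first show that a simple closed curve in a leaf which is null-homotopic in $M$ bounds a disk in the leaf. We may write the curve as $\gamma_c=\gamma\times\{c\}$ in a product $S\times C$ of some $K_i$, where $\gamma$ misses the edges. Let $C_n$ be the finite set of $t\in C$ whose slice lies in $F_1\cup\dots\cup F_n$. Then $C_\infty=\bigcup C_n$ is dense in $C$. For $t\in C_\infty$, the curve $\gamma_t$ bounds a disk in its leaf. Let $w(t)$ be the least weight of such a disk.

Suppose that $t,t'$ are adjacent elements of $C_n$ and $\gamma_t\subset F_n$. We claim that $w(t)\le w(t')$. Let $D'$ be a disk realizing $w(t')$. If $\gamma_t\subset D'$, the claim is clear. Otherwise, take a vertical annulus from $\gamma_t$ to $\gamma_{t'}$. It misses the edges, and its interior misses $F_1\cup\dots\cup F_n$. Add $D'$ to it, and push $D'$ off its leaf toward the side of the annulus. We get a disk of weight $w(t')$ to which tightness applies. This proves the claim.

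If $C_{n-1}$ is nonempty, each element of $C_n\setminus C_{n-1}$ is joined to $C_{n-1}$ by a chain of such adjacent pairs. So $\max_{C_n}w=\max_{C_{n-1}}w$, and $w$ is bounded on $C_\infty$.

Let $D_t$ realize $w(t)$. A normal disk that meets $D_t$ either meets $\gamma_t\subset K_i$, or is contained in $D_t$. In the second case its vertices lie on edges $e_k$ with $k\le w(t)$. Hence all the $D_t$ lie in one $K_j$. For $t\in C_\infty$ close to $c$, the curves $\gamma_t$ and $\gamma_c$ correspond to each other in two slices of one product of $K_j$. So $\gamma_c$ bounds a disk in its slice.

Now let $P$ be a compact connected subsurface of a leaf $L$. Adding the disks bounded by its null-homotopic boundary curves, we find a compact connected $P'$, with $P\subset P'\subset L$, which either is a disk or has no boundary curve null-homotopic in $M$. Since $P'$ lies in a slice, it is parallel to a subsurface of some $F_n$, and this subsurface is $\pi_1$-injective in $F_n$. Thus $\pi_1P'$ injects into $\pi_1M$ and is abelian, and it is trivial if all the $F_n$ are spheres. The same then holds for $\pi_1L$.

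If $L$ is compact, it is one of the $F_n$, for otherwise infinitely many $F_n$ would be parallel to it. If $L$ is noncompact, it is an open orientable surface with abelian fundamental group, so it is a plane or an annulus.
\end{proof}

To produce tight sequences, we use the fact that a normal surface $F$ is a barrier to normalization~\cite[\S3]{jr0}. That is, the isotopies and disk surgeries which normalize a closed surface disjoint from $F$ can be performed in $M\setminus F$. They do not increase the number of points on any edge.

\section{Spheres and planes}

Suppose that the spherical leaves of a lamination are isolated. For a region $U$, let $\hat U$ be obtained from $U$ by adding a $3$-ball along each side of a spherical leaf that faces $U$.

\begin{theo}\label{thm:spheres}
Every open $3$-manifold $M$ has a lamination $\Lambda$, possibly empty, such that:
\begin{enumerate}
\item[(i)] the leaves are planes and isolated spheres;
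\item[(ii)] the spheres generate $\pi_2M$ as a $\pi_1M$-module;
\item[(iii)] $\hat U$ is irreducible for every region $U$.
\end{enumerate}
\end{theo}

The choice of spheres and the exchange argument below go back to~\cite{my,jr}, and were used for open manifolds in~\cite{spherical}. For locally finite systems, the passage from (ii) to (iii) is Proposition~2.1 of that paper together with the Poincar\'e conjecture.

\begin{proof}
Suppose that disjoint normal spheres $F_1,\dots,F_{n-1}$ have been chosen. Let $F$ be their union and $A_{n-1}\subset\pi_2M$ the submodule they generate. If $A_{n-1}=\pi_2M$, we stop. Otherwise the sphere theorem provides an embedded sphere not in $A_{n-1}$. Let $w_n$ be the least weight of such a sphere. Choose one, $S$, of this weight, meeting $F$ in general position and in as few curves as possible.

Suppose that $S\cap F\ne\emptyset$. Let $m$ be the least weight of a disk in $S$ or $F$ bounded by a curve of intersection. If such a disk of weight $m$ lies in $F$, take an innermost one and surger $S$ along it. The two resulting spheres have weight at most $w_n$ and fewer curves of intersection, and one of them is not in $A_{n-1}$. This is a contradiction. Otherwise, take an innermost disk of weight $m$ in $S$, with boundary on $F_i$ say. Surgery of $F_i$ along it gives two spheres of weight less than $w_i$, one of which is not in $A_{i-1}$. This is again a contradiction.

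So $S$ misses $F$. Normalize it in $M\setminus F$, keeping after each surgery a sphere that is not in $A_{n-1}$. This gives a normal sphere $F_n$ of weight $w_n$.

The sequence $(F_n)$ is tight. Indeed, surgery on $F_n$ along a disk violating the condition would give two lighter spheres, one of them not in $A_{n-1}$. The $F_n$ are pairwise nonisotopic, so Lemma~\ref{lem:stack} and Proposition~\ref{prop:limit} give a lamination $\Lambda$ satisfying (i). If the sequence is infinite, then $w_n\to\infty$, so every embedded sphere belongs to some $A_n$. The sphere theorem now gives (ii).

For (iii), let $S$ be a sphere in $\hat U$. We may isotope it into $U$. Lift it to a sphere $\tilde S$ in the universal cover $p:\tilde M\to M$. By (ii), the union of $\tilde S$ with finitely many lifts of the $F_n$ is null-homologous modulo $2$. So it bounds a compact submanifold $Q$, possibly disconnected.

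A lift of an $F_n$ that meets $\Int Q$ lies in $Q$. There are finitely many such lifts, since the compact set $p(Q)$ contains only finitely many nonparallel leaves. As $\bigcup F_n$ is dense in $\Lambda$, these lifts make up all of $p^{-1}(\Lambda)\cap\Int Q$. Cut $Q$ along them, and let $Q_0$ be the part adjacent to $\tilde S$.

The manifold $Q_0$ is simply connected, being bounded by spheres in $\tilde M$. By the Hurewicz theorem, $\tilde S$ is a combination in $\pi_2Q_0$ of the other boundary spheres. The map $Q_0\to\hat U$ induced by $p$ sends those spheres to boundaries of added balls. So $S$ is null-homotopic in $\hat U$. It therefore bounds a compact contractible submanifold~\cite[Proposition~3.10]{hatcher}, which is a ball by Perelman's proof of the Poincar\'e conjecture (see~\cite{mt}).
\end{proof}

\section{Tori, annuli and planes}

The closed manifolds $\hat U$ are covered by the classical theory. In this section $M$ is open and irreducible, and `torus' means incompressible torus unless we say otherwise.

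A region of a lamination is \emph{atoroidal} if every torus in it is parallel to a leaf through a product whose interior lies in the region. Otherwise it is \emph{toroidal}. When the leaves are $\pi_1$-injective, Lemma~\ref{lem:inj} shows that incompressibility in a region and in $M$ are equivalent. A \emph{JSJ lamination} is a lamination by $\pi_1$-injective tori, open annuli and planes such that:
\begin{enumerate}
\item[(i)] the compact leaves form a complete family;
\item[(ii)] every region is Seifert fibered or atoroidal;
\item[(iii)] every noncanonical torus can be isotoped into a Seifert fibered region.
\end{enumerate}
These conditions are modelled on the definition of a locally finite JSJ splitting in~\cite{jsj}.

Condition (i) implies that a region is toroidal exactly when it contains a noncanonical torus. Indeed, a canonical torus in a region is parallel to a leaf by (T1), and any other leaf in the product between them would be a second compact leaf in the same class.

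\begin{theo}\label{thm:jsj}
Every irreducible open $3$-manifold has a JSJ lamination.
\end{theo}

As in~\cite{jsj}, we engulf the tori in an increasing sequence of submanifolds. The difficulty, pointed out there, is that the closure of their union need not be a manifold. Proposition~\ref{prop:limit} will take care of it.

A \emph{block} in a $3$-manifold is a compact, Seifert fibered, possibly disconnected submanifold of its interior whose boundary is incompressible in the ambient manifold. We use two classical facts (see~\cite{js,joh} and~\cite[Chapters~VI and~IX]{jaco}).
\begin{itemize}
\item[(S1)] A compact irreducible $3$-manifold with nonempty incompressible boundary contains a block into which every block can be isotoped.
\item[(S2)] In a compact connected Seifert manifold with nonempty boundary, a finite union of disjoint tori can be isotoped to be vertical. If some torus is not boundary-parallel, then it is crossed by another one, and the fibration is unique up to isotopy.
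\end{itemize}
By (T1)--(T3), two tori that cross in a block of $M$ also cross in $M$. So a torus in a block is either boundary-parallel there or noncanonical in $M$.

\begin{lem}\label{lem:block}
Given a block $\Sigma$ and a torus $T$ in $M$, there is a block whose interior contains $\Sigma$ and a torus isotopic to $T$.
\end{lem}

\begin{proof}
Take a compact submanifold $K$ with $\Sigma\cup T\subset\Int K$, and add its relatively compact complementary components, so that it becomes irreducible. Cut $K$ along compressing disks until its boundary is incompressible. The disks can be chosen disjoint from $\Sigma$ and from a torus isotopic to $T$. Apply (S1) to the components of the result. After an isotopy, we get a compact Seifert fibered $\Sigma'$ whose interior contains $\Sigma$ and a torus isotopic to $T$.

Keep only the components of $\Sigma'$ that contain a torus incompressible in $M$. By (S2), their regular fibers are essential in $M$. A boundary component which is compressible in $M$ therefore does not lie in a ball, so it bounds a solid torus. This solid torus contains none of the components we kept, and its meridian is not a fiber. Adding all these solid tori and extending the fibration gives the required block.
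\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jsj}]
There are countably many isotopy classes of tori. By Lemma~\ref{lem:block}, there are blocks $\Sigma_m\subset\Int\Sigma_{m+1}$ such that each torus can be isotoped into some $\Sigma_m$. List without repetition the isotopy classes of the components of all the $\partial\Sigma_m$. No two of them cross, and every canonical class is among them.

Choose $F_n$ inductively, of least weight among the tori of the $n$th class that miss $F_1\cup\dots\cup F_{n-1}$. Such tori exist by (T2), and by the barrier property we may take $F_n$ normal. The sequence is tight. Indeed, if $D$ is as in the definition, then $\partial D$ bounds a disk in $F_n$, and replacing that disk by $D$ gives an isotopic torus, since $M$ is irreducible.

Let $\Lambda_0$ be the lamination given by Lemma~\ref{lem:stack}, and let $\Lambda$ be obtained from it by deleting the noncanonical $F_n$. These leaves are isolated, so $\Lambda$ is a lamination. By Proposition~\ref{prop:limit}, its leaves are of the required kinds and satisfy (i).

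Let $\Phi_m$ be the union of those $F_n$ which are isotopic to a component of $\partial\Sigma_m$. Let $T$ be a noncanonical torus. For large $m$, both $T$ and a torus crossing it can be isotoped into $\Sigma_m$, so $T$ is not isotopic to a component of $\Phi_m$. By (T2) and (T3), exactly one component $W_m$ of $M\setminus\Phi_m$ contains a torus isotopic to $T$.

Let $S_m$ be the component of $\Sigma_m$ into which $T$ can be isotoped. It is not a thickened torus. Delete from $\partial\Sigma_m$ all but one torus of each isotopy class. By (T1), this changes the complementary component $\Int S_m$ only by adding collars. By repeated use of (T3), the remaining family is ambient isotopic to $\Phi_m$. So $W_m$ is relatively compact and homeomorphic to $\Int S_m$, and every torus in it can be isotoped into $S_m$.

A component of $\Phi_{m+1}$ lying in $W_m$ would be isotopic both to a torus inside $\Sigma_m$ and to a torus outside it, without being isotopic to a component of $\partial\Sigma_m$. This contradicts (T3). Hence $W_m\subset W_{m+1}$. Set $U(T)=\bigcup_m W_m$.

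\emph{$U(T)$ is a region of $\Lambda$.} It is open and connected. A leaf of $\Lambda$ meeting $W_m$ would lie in $W_m$. It would thus be a canonical torus, isotopic into $\Sigma_m$ but not to a component of $\partial\Sigma_m$, which is impossible. So $U(T)$ misses $\Lambda$.

Now let $x\notin\Lambda$ be in the closure of $U(T)$. It has a connected neighborhood which meets no leaf of $\Lambda_0$, except perhaps one noncanonical $F_n$. For large $m$, this neighborhood misses $\Phi_m$ and meets $W_m$. So $x\in W_m$. Thus $U(T)$ is closed in $M\setminus\Lambda$, and is a region.

\emph{$U(T)$ is Seifert fibered.} Choose compact cores $Y_m\subset W_m$, homeomorphic to $S_m$, which exhaust $U(T)$ and satisfy $Y_m\subset\Int Y_{m+1}$. Suppose that a fibration of $Y_m$ has been chosen. By (S2), $Y_{m+1}$ has a fibration in which $\partial Y_m$ is vertical, and its restriction to $Y_m$ is isotopic to the chosen one. Extending the isotopy, we make the two agree. The union of these fibrations is a Seifert fibration of $U(T)$.

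This proves (iii). For (ii), let $U$ be a toroidal region and $T\subset U$ a noncanonical torus. By (T3), a noncanonical $F_n$ lies in $U(F_n)$. So if $T$ meets some $F_n$, necessarily a noncanonical one, then $U=U(F_n)$. Otherwise (T3) gives $T\subset W_m$ for large $m$, and $U=U(T)$. In both cases $U$ is Seifert fibered.
\end{proof}

The following uniqueness statement is of the same non-ambient kind as that for the end reductions of Brin and Thickstun~\cite{bt}.

\begin{prop}\label{prop:unique}
Let $\Lambda,\Lambda'$ be JSJ laminations of $M$. There is an isotopy $(h_s)_{s\in[0,\infty)}$ of $M$, starting at the identity, which is eventually constant on each compact leaf of $\Lambda$ and on each compact subset of a toroidal region. Its limit maps these leaves and regions homeomorphically onto the compact leaves and toroidal regions of $\Lambda'$.
\end{prop}

\begin{proof}
Let $U$ be a toroidal region of $\Lambda$. By (iii), a torus that crosses a torus of $U$ can be isotoped into $U$. Moreover, every compact subset of $U$ lies in the interior of a connected block $S\subset U$ which contains two crossing tori, and such that $U\setminus\Int S$ has no compact component. To see this, take the preimage of a large compact connected suborbifold of the base with no relatively compact complementary component. We call such blocks \emph{large}.

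Say that a finite family $\calG$ of disjoint, pairwise nonisotopic tori is \emph{adapted} to $\Lambda$ if each member is either a leaf or a noncanonical torus in a region. We need two observations.

(a) \emph{If $\calG$ is adapted, and $T$ is disjoint from its members and isotopic to none of them, then $T$ can be isotoped in the complement of $\calG$ so that $\calG\cup\{T\}$ is adapted.}

By (T3), it suffices to find a suitable torus isotopic to $T$ in $M$. If $T$ is canonical, take the leaf in its class. Otherwise isotope $T$ into a region $U$. Take a large block $S\subset U$ containing it, a torus crossing it, and the members of $\calG$ in $U$. By (T2), $T$ can be isotoped off $\calG$ and $\partial S$. By (T3), it then lies in $S$.

(b) \emph{Given a compact subset $Q$ of a toroidal region $U$, an adapted family $\calG$ can be enlarged to an adapted family, some subfamily of which has a relatively compact complementary component $W$ with $Q\subset W\subset U$.}

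Take a large block $S\subset U$ containing $Q$, the members of $\calG$ in $U$, and a torus crossing each of these. A canonical component of $\partial S$ is parallel to a leaf through a product outside $S$; add this leaf to $\calG$ if it is not already there.

A noncanonical component $T$ of $\partial S$ is not isotopic to a member of $\calG$ in $U$, because those are crossed by tori of $S$. Nor is it isotopic to any other member of $\calG$ or component of $\partial S$. Indeed, the product between the two would contain no leaf, so it would lie in $U$ and be a compact component of $U\setminus\Int S$. Add all such $T$ to $\calG$. The complementary component of these leaves and tori which contains $\Int S$ is the required $W$.

We now go back and forth. At each stage we have a homeomorphism $h$, the end of the isotopy constructed so far, and a family $\calG$ adapted to $\Lambda$ such that $h(\calG)$ is adapted to $\Lambda'$. By (a), applied to $\Lambda'$ or to $\Lambda$, we can add a torus to either family and restore this situation. The isotopy needed is supported in the complementary component containing the new torus. We alternate between the two sides so that every compact leaf is eventually added, and (b) is applied to a sequence of compact sets exhausting each toroidal region of each lamination.

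By Haken finiteness, a set $W$ given by (b) contains only finitely many of the added tori. So the isotopy is eventually constant on it, and it is constant on each torus once that torus has been added. The limit matches the compact leaves of $\Lambda$ with those of $\Lambda'$.

A leaf of $\Lambda'$ meeting the final image of $W$ would be contained in it, hence compact. It would then be the image of a leaf of $\Lambda$ in $W$, which is impossible. So this image lies in a region of $\Lambda'$, which is toroidal since it contains crossing tori. The same argument applies to the inverse maps, and the proposition follows.
\end{proof}

\begin{rem}
By Theorem~\ref{thm:ex}(iv), every JSJ lamination of Example~1 is sent by some homeomorphism to one that is not ambient isotopic to it.

Moreover, each of them has uncountably many leaves. Choose the path in the proof of Theorem~\ref{thm:ex}(iii) so that its projection consists of finitely many arcs, each lying in a region, in a leaf, or in a vertical segment of a product. The first time at which it meets $\Pi_I$ is a strictly increasing function of $I$. Since the gaps are densely ordered, these times have uncountable closure. All but finitely many of them belong to the vertical arcs. So one of these arcs meets uncountably many slices, whereas a leaf contains only countably many.
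\end{rem}

\section{Example 2}

The leaves in Example 1 can be taken properly embedded. We finish with a manifold for which this is impossible. Its fundamental group is a freely indecomposable limit of free products, in the spirit of classical constructions of Kurosh and Higman (compare~\cite{higman,scott}).

Let $X_1$ be the figure-eight knot exterior. Obtain $X_{n+1}$ from $X_n$ by gluing on a Whitehead link exterior along $T_n=\partial X_n$. Let $Y_1$ be another figure-eight knot exterior, and obtain $Y_{n+1}$ from $Y_n$ by adding a collar. Let $N_n$ be the union of $X_n$, $Y_n$ and a $1$-handle joining them.

Embed $N_n$ in $\Int N_{n+1}$ by the inclusions on $X_n$ and $Y_n$, sending the handle to a neighborhood of the following arc. It starts on $T_n$, passes through the handle of $N_{n+1}$, and goes around an essential loop in the collar $Y_{n+1}\setminus Y_n$. It then comes back through the handle, goes around an essential loop in $X_{n+1}\setminus X_n$, passes through the handle a third time, and ends on $\partial Y_n$. Let $M=\bigcup_nN_n$.

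\begin{prop}\label{prop:ex2}
\begin{enumerate}
\item[(i)] $M$ is irreducible and has one end. The tori $\partial Y_1,T_1,T_2,\ldots$ form a complete family.
\item[(ii)] Every properly embedded plane in $M$ separates, and one of its sides is simply connected.
\item[(iii)] Every JSJ lamination of $M$ has a leaf which is a plane and is not properly embedded.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The argument is that of Theorem~\ref{thm:ex}, using the exhaustion by the $N_n$ and the hyperbolicity of the knot and link exteriors. It also shows that the $X_n$ and $Y_n$ are $\pi_1$-injective in $M$. Moreover, no essential loop of $T_n$ is homotopic into $T_m$ for $m\ne n$. Indeed, such a homotopy would exist in some $N_k$, hence in $X_k$, and would give an essential singular annulus in a Whitehead link exterior.

(ii) By van Kampen's theorem, it suffices to show that $G=\pi_1M$ fixes a vertex whenever it acts on a tree without inversions and with trivial edge stabilizers. Take the base point in $X_1$. Let $A=\bigcup_n\pi_1X_n$, and let $B_n$ be the group of $Y_n$, joined to the base point through the handle of $N_n$. These groups generate $G$.

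The groups $\pi_1X_n$ and $B_n$ are freely indecomposable and not cyclic, so each fixes exactly one vertex. Let $v$ be the vertex fixed by $A$, let $v_n$ be the one fixed by $B_n$, and let $d_n$ be their distance. By construction,
$$B_n=(a'ba)\,B_{n+1}\,(a'ba)^{-1}$$
for some $a',a\in A$ and $b\in B_{n+1}$, with $a\ne1$ and $b\ne1$. So $d_n$ is the distance from $v$ to $ba\,v_{n+1}$.

The geodesics joining $v$, $v_{n+1}$, $bv$ and $ba\,v_{n+1}$ in succession each have length $d_{n+1}$. Their concatenation does not backtrack, since $a$ and $b$ fix no edge. Hence $d_n=3d_{n+1}$ for all $n$. This forces $d_n=0$ for all $n$, so $G$ fixes $v$.

(iii) Let $\Lambda$ be a JSJ lamination. By (T3), every finite set of its compact leaves is ambient isotopic to the corresponding set of tori in (i). So the leaves $T'_n$ isotopic to the $T_n$ bound nested copies $X'_n$ of the $X_n$. The remaining compact leaf bounds a copy $Y'$ of $Y_1$ disjoint from the connected open set $O=\bigcup_nX'_n$.

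Follow a path from $\Int Y'$ to $X'_1$ until its first point $z$ in $\bar O$. Every connected neighborhood of $z$ meets $T'_n$ for all large $n$. So $z$ lies on a leaf $P$, which is contained in $\bar O\setminus O$, and every compact subsurface of $P$ is parallel into infinitely many $T'_n$. By the proof of (i), every loop in $P$ is null-homotopic in $M$. Hence $P$ is a plane.

In a product around $z$, the set $O$ is a union of horizontal surfaces. It accumulates on the slice through $z$ from one side, and our path arrives from the other. If $P$ were properly embedded, it would separate $M$ by (ii), with $O$ and $\Int Y'$ on opposite sides. Neither side would then be simply connected, contradicting (ii).
\end{proof}

\end{document}
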